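\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Failure of the anomalous Drude law for a quantum particle in a weakly fluctuating potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum particle on $\Z$ moves in a bounded static potential, perturbed by a Markovian noise of strength $g$. Schenker, Tilocco and Zhang conjectured that the frozen ($g=0$) dynamics dictates the size of the diffusion constant $D(g)$ for small $g$. It should be of order $g^2$ under dynamical localization, and of order $g^{2-2\rho}$ if the frozen mean square displacement grows like $t^\rho$. We disprove both statements. Our first result gives a dense set of limit-periodic potentials whose frozen dynamics is ballistic up to an arbitrarily slowly growing factor, while $D(g)$ exceeds $g^2$ by at most an arbitrarily slowly growing factor. We then show that the function $D(\cdot)$ of any bounded ergodic potential is shared by a dynamically localized potential and by one with $\rho=2$. Both results rest on a series law, which expresses $1/D(g)$ as the spatial mean of a continuous local resistivity.
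\end{abstract}

\tableofcontents

\section{Context and overview}

\paragraph{Adding noise to a frozen quantum dynamics.}
Under a one-dimensional lattice Schr\"odinger operator a wave packet may stay localized, move ballistically, or spread at an intermediate rate. A potential that fluctuates in time destroys the interference behind these differences, and the motion becomes diffusive. One then asks what the diffusion constant $D(g)$ retains of the frozen dynamics when the strength $g$ of the fluctuations is small.

There is a standard answer. The noise needs a time of order $g^{-2}$ to destroy coherence, so the trajectory is treated as a sum of independent frozen pieces of that duration. If the frozen mean square displacement grows like $t^\rho$, this gives
\begin{equation}\label{drude}
D(g)\approx g^2\,(g^{-2})^{\rho}=g^{2-2\rho}.
\end{equation}
This is the \emph{anomalous Drude law}. Its version in the relaxation time approximation was proved by Schulz-Baldes and Bellissard~\cite{SB}. Related scaling relations are used to interpret numerical data on dephased quasiperiodic chains~\cite{LGL}.

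\paragraph{State of the art.}
For Markovian noise the rigorous theory starts from a formula of Pillet~\cite{Pi}. Tcheremchantsev~\cite{Tc} obtained diffusive bounds up to logarithms. The small-noise behavior was then found in two regimes.
\begin{enumerate}
\item \textbf{Ballistic, $\rho=2$.} Here $D(g)\sim Cg^{-2}$. This is due to Kang and Schenker~\cite{KaS} for the zero potential, and to Schenker, Tilocco and Zhang~\cite{STZ} for periodic potentials.
\item \textbf{Anderson localized, $\rho=0$.} Here $D(g)\sim Cg^{2}$ for a class of random potentials that includes i.i.d.\ ones, as shown by Schenker~\cite{Sc}.
\end{enumerate}
Both agree with \eqref{drude}. Conjecture~1.3 of~\cite{STZ} asserts, for every bounded potential, that the upper and lower diffusion constants are positive and finite, that they are of order $g^{-2}$ if the frozen motion is ballistic, and that they are of order $g^2$ if it is dynamically localized. Remark~1.4 there extends the conjecture to \eqref{drude} for all $\rho\in[0,2]$.

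\paragraph{Summary of the new results.}
We show that the localization statement and the law \eqref{drude} are false, already in dimension one.

Theorem~\ref{thm:lp} concerns limit-periodic potentials, which are uniquely ergodic. It gives examples where \eqref{drude} predicts $g^{-2}$ and the true value is $g^{2-o(1)}$. The two exponents are the opposite ends of the admissible range. It makes no difference whether $\rho$ is defined for a typical phase or after averaging over the phase.

Theorem~\ref{thm:any} concerns general bounded potentials, the class considered in the conjecture. It shows that one can impose dynamical localization, or $\rho=2$, without changing $D(g)$ for any $g\in(0,1]$.

The mechanism is described in Theorem~\ref{thm:series}. Resistances add along the line, so $D(g)$ is a harmonic mean, and a small fraction of insulating material can dominate it. The frozen wave, on the other hand, sees only the material that it has reached. We place the insulating material in stretches that are very far apart, and we tune it to be transparent on a small set of energies. The wave then loses only a constant factor at each level of the construction, and the next level can be postponed for as long as we wish.

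Several ingredients come from earlier work. The decomposition of Pillet's generator follows~\cite{KaS,Sc}. The harmonic mean is the classical formula of one-dimensional homogenization, and the role of bottlenecks under dephasing is also discussed, for singular potentials, in~\cite{TBM}. The insulators come from the Kunz--Souillard theorem, and the lower bound on transport is the criterion of~\cite{DT,GKT}. Nearly ballistic motion obtained by periodic approximation appears in~\cite{La}.

\paragraph{Structure of the paper.}
Section~\ref{S2} defines the model and recalls the facts that we need about frozen dynamics. The results are stated in Section~\ref{S3}. We prove the series law in Section~\ref{S4}, Theorem~\ref{thm:any} in Section~\ref{S5} and Theorem~\ref{thm:lp} in Section~\ref{S6}. Section~\ref{S7} compares explicit examples with the conjecture. Appendix~\ref{A} contains the transfer matrix estimate.

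\section{Setting and background}\label{S2}

\subsection{The noisy evolution}
For a bounded $u:\Z\to\R$ let
\[
(H_u\psi)(x)=\psi(x+1)+\psi(x-1)+u(x)\psi(x),\qquad \psi\in\ell^2(\Z).
\]
We give $\Omega_K=[-K,K]^{\Z}$ the product topology and write $(\tau^xu)(y)=u(x+y)$. The noise is the flip process of~\cite{STZ}: the signs $\xi_x(t)\in\{-1,1\}$, $x\in\Z$, are independent, start from the uniform law, and flip at rate one.

\begin{definition}[{\bf Mean square displacement and diffusion constant}]
For $g\in[0,1]$ let $\psi_t$ solve
\[
i\partial_t\psi_t=(H_u+g\,\xi(t))\psi_t,\qquad\psi_0=\delta_0 .
\]
With $\EE$ the expectation over the noise, set
\[
M_g(t,u)=\sum_x x^2\,\EE|\psi_t(x)|^2,\qquad
m_g(T,u)=\frac1T\int_0^\infty e^{-t/T}M_g(t,u)\,dt .
\]
When the limits exist, the \emph{diffusion constant} and the \emph{transport exponent} are
\[
D(g,u)=\lim_{T\to\infty}\frac{m_g(T,u)}{T}\quad(g>0),\qquad
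\rho(u)=\lim_{T\to\infty}\frac{\log m_0(T,u)}{\log T}.
\]
\end{definition}

The conjecture of~\cite{STZ} is stated for the lower and upper limits $\underline D$, $\overline D$ of $M_g(t,u)/t$. Since $m_g$ is an Abel mean,
\begin{equation}\label{between}
\underline D(g,u)\le D(g,u)\le\overline D(g,u).
\end{equation}
Thus if $\underline D$ and $\overline D$ have a given order in $g$, so does $D$.

Expanding the propagator $U_t$ in powers of the hopping term gives, for every realization of the noise,
\begin{equation}\label{dyson}
|\langle\delta_y,U_t\delta_x\rangle|\le\sum_{n\ge|x-y|}\frac{(2|t|)^n}{n!}.
\end{equation}
In particular all moments grow at most polynomially in time, and $m_0(T,u)\le CT^2$ for $T\ge1$.

\begin{definition}[{\bf Potentials with frequencies}]
A potential $u\in\Omega_K$ \emph{has frequencies} if, for every continuous $\varphi:\Omega_K\to\R$, the two averages $n^{-1}\sum_{x=1}^n\varphi(\tau^{\pm x}u)$ converge to a common limit $\langle\varphi\rangle_u$.
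\end{definition}

Almost every realization of a bounded ergodic potential has frequencies. So does every \emph{limit-periodic} potential, that is, every uniform limit of periodic ones. The \emph{hull} of a limit-periodic potential is the closure of the set of its shifts. It carries a unique shift-invariant probability measure.

\subsection{Frozen dynamics: localization and transparency}
We call $H_u$ \emph{dynamically localized} if $\sup_t\sum_y|y|^p|\langle\delta_y,e^{-itH_u}\delta_x\rangle|^2<\infty$ for all $x\in\Z$ and $p>0$. The spreading up to time $T$ is measured by
\[
\sigma_T(u)=\sup_{|t|\le T}\sum_y y^2\,|\langle\delta_y,e^{-itH_u}\delta_0\rangle|^2 .
\]
By \eqref{dyson} and strong convergence of the operators, $\sigma_T$ is continuous on $\Omega_K$. It does not change when a constant is added to $u$.

We use the Kunz--Souillard estimate~\cite{KuS} in its form with a deterministic background and a decaying coupling~\cite{DKS,Si,DG}.

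\begin{proposition}[{\bf Localization on an arbitrary bounded background}]\label{KS}
Let $v\in\Omega_K$, $a\in(0,1]$, $\alpha\in[0,\frac12)$ and $a(1+|x|)^{-\alpha}\le a_x\le1$. Let $u(x)=v(x)+a_x\zeta_x$, where the $\zeta_x$ are independent and uniform on $[-1,1]$. Then
\[
\mathbf E\Big[\sup_t|\langle\delta_y,e^{-itH_u}\delta_0\rangle|\Big]\le C\exp\big(-c|y|^{1-2\alpha}\big),\qquad y\in\Z,
\]
where $\mathbf E$ averages over $\zeta$, and $c,C>0$ depend only on $K$, $a$ and $\alpha$.
\end{proposition}

For $z\in\mathbb C$ let $\Phi_u(x,y;z)\in SL_2(\mathbb C)$ be the transfer matrix. It maps $(\psi(y+1),\psi(y))$ to $(\psi(x+1),\psi(x))$ for solutions of $H_u\psi=z\psi$.

\begin{definition}[{\bf Transparency}]
Let $S\subset\R$ be measurable and $N\ge1$. A potential $u$ is \emph{$(S,N)$-transparent on an interval $I$} if $\|\Phi_u(x,y;E)\|\le N$ for all integers $x,y\in I$ and all $E\in S$. If $I$ is not mentioned, it is the whole line.
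\end{definition}

Let $u$ have period $q$. By Floquet theory, $\spec H_u=\{E\in\R:|\tr\Phi_u(q,0;E)|\le2\}$ is a finite union of nondegenerate intervals. If $u$ is $(S,N)$-transparent, then $S\subset\spec H_u$. Conversely, every subset of $\spec H_u$ of positive Lebesgue measure contains a compact set $S$ with $|S|>0$ such that $u$ is $(S,N)$-transparent for some $N$. To see this, remove a small neighborhood of the finitely many energies where the trace is $\pm2$.

The following form of the criterion of~\cite{DT,GKT} is proved in Appendix~\ref{A}.

\begin{lemma}[{\bf Transparency implies transport}]\label{transport}
For each $K$ there is $c_2>0$ with the following property. If $u\in\Omega_K$, $S\subset[-K-2,K+2]$, $T\ge8N$ and $u$ is $(S,N)$-transparent on $[-T,T]$, then
\[
m_0(T,u)\ge c_2\,|S|\,N^{-5}\,T^2 .
\]
\end{lemma}

\section{Results}\label{S3}
Throughout, $\omega$ and $h$ are arbitrary positive functions with $\omega(T)\to\infty$ as $T\to\infty$ and $h(g)\to\infty$ as $g\downarrow0$. They may diverge as slowly as we like.

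\begin{theorem}[{\bf Almost ballistic without noise, almost insulating with noise}]\label{thm:lp}
Let $V_0$ be a periodic potential and $\delta\in(0,1]$. There is a limit-periodic potential $V$ with $\|V-V_0\|_\infty\le\delta$ and the following properties.
\begin{itemize}
\item {\bf (Frozen)} For almost every $u$ in the hull of $V$,
\begin{equation}\label{qb}
m_0(T,u)\ge\frac{T^2}{\omega(T)}\qquad\text{for all large }T .
\end{equation}
The same bound holds for the average of $m_0(T,u)$ over the hull.
\item {\bf (Noisy)} For each $g\in(0,1]$, the constant $D(g,u)$ exists and is the same for all $u$ in the hull. There is $c>0$ such that
\begin{equation}\label{ins}
c\,g^2\le D(g,u)\le g^2h(g)\qquad\text{for all small }g .
\end{equation}
\end{itemize}
\end{theorem}

Outside the ergodic class the loss $h$ can be removed, and the opposite failure occurs as well.

\begin{theorem}[{\bf One diffusion constant, opposite frozen dynamics}]\label{thm:any}
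Let $u$ be a bounded potential with frequencies. There are bounded potentials $u'$ and $u''$ such that
\[
D(g,u')=D(g,u'')=D(g,u)\qquad\text{for every }g\in(0,1],
\]
and
\begin{itemize}
\item {\bf (Localized)} $H_{u'}$ is dynamically localized;
\item {\bf (Almost ballistic)} $m_0(T,u'')\ge T^2/\omega(T)$ for all large $T$.
\end{itemize}
\end{theorem}

Both theorems follow from the next one. It also shows that \eqref{drude} survives as an upper bound, provided that the frozen spreading is averaged over the starting point.

\begin{theorem}[{\bf Series law and general bounds}]\label{thm:series}
There is a real function $r(g,u)$, defined for $g\in(0,1]$ and bounded $u$, which is continuous on each $(0,1]\times\Omega_K$, does not change when a constant is added to $u$, and has the following properties. Suppose that $u\in\Omega_K$ and that both averages $n^{-1}\sum_{x=1}^nr(g,\tau^{\pm x}u)$ converge to a common limit $\bar r(g,u)$. Then
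\begin{equation}\label{series}
D(g,u)=\frac2{\bar r(g,u)}\qquad\text{and}\qquad c_1g^2\le D(g,u)\le C_1g^{-2}.
\end{equation}
If $u$ has frequencies, then also
\begin{equation}\label{upper}
D(g,u)\le C_1\,g^2\,\langle\sigma_{1/g^2}\rangle_u .
\end{equation}
The constants $c_1,C_1>0$ depend only on $K$.
\end{theorem}

\begin{remark}[{\bf Scope}]
By \eqref{dyson} and \eqref{series}, the bound \eqref{qb} is within the factor $\omega$ of the fastest possible spreading, and \eqref{ins} is within the factor $h$ of the smallest possible diffusion constant. Two parts of Conjecture~1.3 of~\cite{STZ} are not decided here. These are the positivity and finiteness of $\underline D$ and $\overline D$ for every bounded potential, and the case of exactly ballistic motion, $m_0(T,u)\ge cT^2$.
\end{remark}

\section{Proofs: the series law}\label{S4}
In this section $u\in\Omega_K$ and $H=H_u$. Unless stated otherwise, $c$ and $C$ depend only on $K$.

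\subsection{A closed equation for the density}
Let $\cH$ be the $L^2$ space of functions of $\xi\in\{-1,1\}^{\Z}$, under the uniform measure, with values in the Hilbert--Schmidt matrices on $\ell^2(\Z)$. Define
\[
\cL k=[H,k],\qquad(\cV k)(x,y)=(\xi_x-\xi_y)k(x,y),\qquad\cG=B+i\cL+ig\cV ,
\]
where $-B$ is the generator of the flip process. The operators $B$, $\cL$, $\cV$ are self-adjoint, with $\|\cL\|\le C$ and $\|\cV\|\le2$. Pillet's formula (\cite{Pi}; see also~\cite[Section~3]{STZ}) states that
\[
\EE\big[\,|\psi_t\rangle\langle\psi_t|\ \big|\ \xi(t)=\cdot\,\big]=e^{-t\cG}\,|\delta_0\rangle\langle\delta_0| .
\]

Write $\cH=\cH_d\oplus\cH_0\oplus\cH_1$, with projections $\Pi_d,\Pi_0,\Pi_1$. Here $\cH_d\cong\ell^2(\Z)$ consists of the $\xi$-independent diagonal matrices, $\cH_0$ of the $\xi$-independent matrices with zero diagonal, and $\cH_1$ of the functions with mean zero. We use the following facts.
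\begin{itemize}
\item $B$ vanishes on $\cH_d\oplus\cH_0$, and $B\ge2$ on $\cH_1$. The operator $\cL$ preserves both of these spaces.
\item $\cV$ vanishes on $\cH_d$. For $k\in\cH_0$ we have $\cV k\in\cH_1$, $B\cV k=2\cV k$ and $\|\cV k\|^2=2\|k\|^2$.
\item Let $\nabla p(x)=p(x+1)-p(x)$. For $a\in\ell^2(\Z)$ let $ja\in\cH_0$ have the entries $ia(x)$ at $(x,x+1)$ and $-ia(x)$ at $(x+1,x)$, and no others. Then
\begin{equation}\label{grad}
i\cL p=j\nabla p\quad(p\in\cH_d),\qquad \Pi_d\,i\cL k=-\nabla^*j^*k\quad(k\in\cH_0).
\end{equation}
\end{itemize}
Let $\cG'$ be the compression of $\cG$ to $\cH_0\oplus\cH_1$. For $k$ in this space we write $k_0=\Pi_0k$ and $k_1=\Pi_1k$.

\begin{lemma}[{\bf Coercivity}]\label{coercive}
For $\eps\in[0,1]$ and $g\in(0,1]$ the inverse $R_\eps=(\eps+\cG')^{-1}$ exists, and $\|R_\eps\|\le Cg^{-2}$. The operator $A_\eps=j^*R_\eps j$ on $\ell^2(\Z)$ is real and symmetric, and
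\begin{equation}\label{ell}
cg^2\le A_\eps\le Cg^{-2}.
\end{equation}
Moreover, for $k=R_\eps ja$,
\begin{equation}\label{energy}
g^2\|k\|^2+\|k_1\|^2\le C\langle a,A_\eps a\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=(\eps+\cG')k$. Then $\re\langle k,w\rangle\ge2\|k_1\|^2$, and
\begin{align}
w_0&=\eps k_0+\Pi_0i\cL k_0+ig\Pi_0\cV k_1,\label{w0}\\
w_1&=(\eps+B+i\cL+ig\Pi_1\cV)k_1+ig\cV k_0.\notag
\end{align}
Pair the second line with $\cV k_0$ and move $B$ onto that vector. This gives $g\|k_0\|\le C(\|w_1\|+\|k_1\|)$. Hence
\begin{equation}\label{basic}
g^2\|k\|^2+\|k_1\|^2\le C\big(\|w_1\|^2+\re\langle k,w\rangle\big),
\end{equation}
and in particular $\|k\|\le Cg^{-2}\|w\|$.

Matrix transposition $\vartheta$ is a unitary involution that preserves the three subspaces. It commutes with $B$ and anticommutes with $\cL$ and $\cV$. Thus $(\cG')^*=\vartheta\cG'\vartheta$, so the adjoint of $\eps+\cG'$ is bounded below too, and $R_\eps$ exists. Since $\vartheta j=-j$, the operator $A_\eps$ is self-adjoint. It is real because $\cG'$ commutes with taking adjoints of matrices, and $ja$ is a self-adjoint matrix for real $a$.

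If $w=ja$, then $w_1=0$, and \eqref{basic} becomes \eqref{energy}. By \eqref{w0} we also have $\|a\|\le C\|k\|$, which gives the lower bound in \eqref{ell}. The upper bound follows from that on $R_\eps$.
\end{proof}

For $\eps\in(0,1]$ let $p(x)=\int_0^\infty e^{-\eps t}\,\EE|\psi_t(x)|^2\,dt$. By Pillet's formula, $(\eps+\cG)^{-1}|\delta_0\rangle\langle\delta_0|=p+k$ with $k\in\cH_0\oplus\cH_1$. By \eqref{grad}, the two components of this equation are $k=-R_\eps j\nabla p$ and $\eps p-\nabla^*j^*k=\delta_0$. Therefore
\begin{equation}\label{eff}
\eps p+\nabla^*A_\eps\nabla p=\delta_0 .
\end{equation}

\subsection{The local resistivity}

\begin{lemma}[{\bf Locality and continuity}]\label{local}
For $g_0>0$ there are $c',C'>0$ such that, for $\eps\in[0,1]$, $g\in[g_0,1]$ and $u\in\Omega_K$,
\begin{equation}\label{decay}
|A_\eps(x,y)|+|A_\eps^{-1}(x,y)|\le C'e^{-c'|x-y|}.
\end{equation}
The function $r_\eps(g,u)=\sum_yA_\eps^{-1}(0,y)$ is continuous in $(\eps,g,u)\in[0,1]\times(0,1]\times\Omega_K$.
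\end{lemma}

\begin{proof}
We use the Combes--Thomas argument. Let $\varphi:\Z\to\R$ be bounded and $1$-Lipschitz, and let $(Qk)(x,y)=e^{s\varphi(x)}k(x,y)$ with $0<s\le1$. The operator $Q$ commutes with $B$, $\cV$ and the three projections, and $\|Q\cL Q^{-1}-\cL\|\le4s$. If $s$ is a small multiple of $g_0^2$, then Lemma~\ref{coercive} gives $\|QR_\eps Q^{-1}\|\le Cg_0^{-2}$. The choice $\varphi(\cdot)=\min(|\cdot-y|,|x-y|)$ yields \eqref{decay} for $A_\eps$. By the Schur test, $\|e^{s\varphi}A_\eps e^{-s\varphi}-A_\eps\|\to0$ as $s\to0$, uniformly in the parameters and in $\varphi$. With \eqref{ell}, the same argument now gives \eqref{decay} for $A_\eps^{-1}$.

Along a convergent sequence of parameters, the bounded part of $\eps+\cG'$ converges strongly. By the resolvent identity and the uniform bounds of Lemma~\ref{coercive}, $R_\eps$, $A_\eps$ and $A_\eps^{-1}$ converge strongly as well. Continuity of $r_\eps$ follows from \eqref{decay} and dominated convergence.
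\end{proof}

We define $r=r_0$. It does not change when a constant is added to $u$, since $\cL$ does not. The noise is translation invariant, so
\begin{equation}\label{cov}
\sum_yA_\eps^{-1}(x,y)=r_\eps(g,\tau^xu).
\end{equation}

\subsection{Proof of \eqref{series}}
Fix $g$ and write $\bar r=\bar r(g,u)$. Let $\one_n$ be the indicator of $\{1,\dots,n\}$. By \eqref{decay} and \eqref{cov},
\begin{equation}\label{En}
\mathcal E_n:=\langle\one_n,A_0^{-1}\one_n\rangle=\sum_{x=1}^nr(g,\tau^xu)+O(1)=(\bar r+o(1))\,n .
\end{equation}
So \eqref{ell} gives $cg^2\le\bar r\le Cg^{-2}$, and it remains to prove $D=2/\bar r$.

Define $f_\eps$ by $f_\eps(0)=0$ and $\nabla f_\eps(x)=\sum_yA_\eps^{-1}(x,y)\,y$. Then $(A_\eps\nabla f_\eps)(x)=x$, so $\nabla^*A_\eps\nabla f_\eps=-1$. The function $f_\eps$ grows at most quadratically, and $p$ has all moments by \eqref{dyson}. In view of \eqref{decay} we may therefore pair \eqref{eff} with $f_\eps$ and move the operators across. Since $\sum_xp(x)=1/\eps$, we obtain
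\begin{equation}\label{exact}
\sum_x\eps p(x)f_\eps(x)=\frac1\eps .
\end{equation}

By \eqref{decay} and \eqref{cov}, $\nabla f_\eps(x)=x\,r_\eps(g,\tau^xu)+O(1)$, uniformly in $\eps$ and $x$. Also $r_\eps(g,\cdot)\to r(g,\cdot)$ uniformly on the compact set $\Omega_K$. Summation by parts and the convergence of the averages of $r$ now show the following. For every $\eta>0$ there is $C_\eta$ such that, for all small $\eps$,
\[
\big|f_\eps(x)-\tfrac12\bar r\,x^2\big|\le\eta x^2+C_\eta,\qquad x\in\Z .
\]
The function $\eps p$ is a probability distribution with second moment $m_g(1/\eps,u)$. Hence \eqref{exact} gives $\eps\,m_g(1/\eps,u)\to2/\bar r$. \qed

\subsection{Proof of \eqref{upper}}
Put $T=g^{-2}$, $a=A_0^{-1}\one_n$ and $k=R_0ja$. Then $j^*k=\one_n$. By \eqref{energy}, \eqref{w0} and \eqref{grad},
\begin{equation}\label{kk}
g\|k_0\|+\|k_1\|\le C\sqrt{\mathcal E_n},\qquad
i\cL k_0=ja-ig\Pi_0\cV k_1-\nabla^*\one_n .
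\end{equation}

Let $F$ be a real function with $\nabla F=\one_n$, viewed as a bounded diagonal matrix, so that $i[H,F]=j\one_n$. Let $F_t=e^{itH}Fe^{-itH}$ and $b=\sup_{|t|\le T}\|F_t-F\|$, in the Hilbert--Schmidt norm. We have
\[
\|F_t-F\|^2=\sum_{x,y}(F(y)-F(x))^2\,|\langle\delta_y,e^{-itH}\delta_x\rangle|^2 .
\]
For $1\le x\le n$ we use $|F(y)-F(x)|\le|y-x|$. The other values of $x$ contribute a quantity bounded in $n$, by \eqref{dyson}, because $F$ is constant on each side of $[1,n+1]$. Thus
\begin{equation}\label{bb}
b^2\le\sum_{x=1}^n\sigma_T(\tau^xu)+O(1)=\big(\langle\sigma_T\rangle_u+o(1)\big)\,n .
\end{equation}

Set
\[
Y=\frac1{2T}\int_{-T}^T(F-F_t)\,dt,\qquad Z=\frac{F_T-F_{-T}}{2T}.
\]
Then $j\one_n=i\cL Y+Z$, $\|Y\|\le b$ and $\|Z\|\le g^2b$. The transpose of $F_t$ is $F_{-t}$, so $Y$ is a symmetric matrix. It is therefore orthogonal to the antisymmetric matrix $ja$. Using \eqref{kk}, we get
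\begin{align*}
n=\langle k_0,j\one_n\rangle&=\langle k_0,Z\rangle-\langle i\cL k_0,Y\rangle\\
&\le b\big(g^2\|k_0\|+2g\|k_1\|+\sqrt2\big)\le Cb\big(g\sqrt{\mathcal E_n}+1\big).
\end{align*}
Divide by $n$ and let $n\to\infty$. By \eqref{En} and \eqref{bb}, $1\le Cg^2\,\bar r\,\langle\sigma_T\rangle_u$, which is \eqref{upper}. \qed

\section{Proofs: potentials with equal diffusion constants}\label{S5}
We prove Theorem~\ref{thm:any}. Let $u\in\Omega_K$ have frequencies. By Theorem~\ref{thm:series}, it suffices to find $u'$ and $u''$ with the stated frozen dynamics whose averages of $r$ converge to $\bar r(g,u)$ for every $g$.

Here and in Section~\ref{S6} we use uniform continuity in the following form. Given $\eta>0$, $g_0>0$ and a bound on the potentials, there is $R$ such that
\begin{equation}\label{uc}
|r(g,v)-r(g,w)|\le\eta\quad\text{if $g\in[g_0,1]$ and $v=w$ on $[-R,R]$.}
\end{equation}

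\paragraph{The localized potential.}
Let $u'(x)=u(x)+(1+|x|)^{-1/4}\zeta_x$. We apply Proposition~\ref{KS} to each shift of $u'$. Since matrix elements of a unitary operator are at most one in modulus, it follows that $H_{u'}$ is dynamically localized for almost every $\zeta$. Fix such a $\zeta$. As $u'-u$ vanishes at infinity, uniform continuity gives $r(g,\tau^xu')-r(g,\tau^xu)\to0$ as $|x|\to\infty$. Hence $\bar r(g,u')=\bar r(g,u)$.

\paragraph{The almost ballistic potential.}
Let $W_k$ be the $k$-periodic extension of the restriction of $u$ to $\{1,\dots,k\}$. By \eqref{uc},
\begin{equation}\label{Wk}
\bar r(g,W_k)\to\bar r(g,u)\qquad\text{as }k\to\infty .
\end{equation}

We first shift these potentials by constants so that they have common transparent energies. Put $S_0=[0,1]$. Given $S_{k-1}\subset S_0$ of positive measure, we have
\[
\int_\R\big|S_{k-1}\cap(\spec H_{W_k}+b)\big|\,db=|S_{k-1}|\,|\spec H_{W_k}|>0 .
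\]
Choose $b_k$ for which the integrand is positive. Necessarily $|b_k|\le K+3$. Then choose $S_k\subset S_{k-1}$ of positive measure and $n_k\ge1$ such that $W_k+b_k$ is $(S_k,n_k)$-transparent. Let $N_k=\prod_{i\le k}n_i^2$.

Only now do we fix the lengths. Let $c_2$ be the constant of Lemma~\ref{transport} for $\Omega_{2K+3}$. Take integers $0=\ell_1<\ell_2<\cdots$ such that, for $k\ge2$,
\[
\ell_k\ge\max(8N_k,k^3),\qquad \omega(T)\ge\frac{N_k^5}{c_2|S_k|}\quad\text{for all }T\ge\ell_k .
\]
Define
\[
u''(x)=W_k(x)+b_k\qquad\text{for }\ell_k\le|x|<\ell_{k+1}.
\]

If $\ell_k\le T<\ell_{k+1}$, the interval $[-T,T]$ meets only the levels $i\le k$, each in at most two pieces. So $u''$ is $(S_k,N_k)$-transparent on $[-T,T]$. For $k\ge2$, Lemma~\ref{transport} gives $m_0(T,u'')\ge T^2/\omega(T)$.

It remains to average $r$. Fix $g$ and $\eta>0$, and let $\ell_k\le n<\ell_{k+1}$. Outside the $R$-neighborhoods of the at most $k+1$ relevant junctions, \eqref{uc} allows us to replace $r(g,\tau^xu'')$ by $r(g,\tau^xW_i)$, where $i$ is the level of $x$. The sum of $r(g,\tau^xW_i)$ over an interval equals its length times $\bar r(g,W_i)$, up to $O(i)$. Therefore $n^{-1}\sum_{x=1}^nr(g,\tau^xu'')$ differs by at most $\eta+O((kR+k^2)/n)$ from a weighted mean of $\bar r(g,W_1),\dots,\bar r(g,W_k)$. The weight of each fixed index tends to zero, and $n\ge k^3$. By \eqref{Wk}, the limit is $\bar r(g,u)$. The negative half-line is treated in the same way. \qed

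\section{Proofs: the limit-periodic counterexample}\label{S6}
In an ergodic example each insulating stretch has to recur with positive density. The wave must then cross it many times, which requires an additional argument. We prepare the two building blocks and then prove Theorem~\ref{thm:lp}.

\subsection{Periodic insulators with prescribed transparent energies}
In the next lemma it is essential that $\Lambda$ depends neither on $T$ nor on the period of $V$.

\begin{lemma}[{\bf Small insulating perturbations}]\label{insulator}
For every $K$ and $\eps\in(0,1]$ there is $\Lambda=\Lambda(K,\eps)$ with the following property. Let $V$ be periodic with $\|V\|_\infty+\eps\le K$, let $S\subset\spec H_V$ have positive measure, and let $T<\infty$. Then there is a periodic $W$ with
\[
\|W-V\|_\infty\le\eps,\qquad\langle\sigma_T\rangle_W\le\Lambda,\qquad|S\cap\spec H_W|>0 .
\]
\end{lemma}

\begin{proof}
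Let $a=\eps/3$. By Proposition~\ref{KS} with $\alpha=0$, there is $\Lambda$, depending only on $K$ and $a$, such that
\[
\mathbf E\,\sigma_T\big(\tau^x(V+a\zeta)\big)\le\Lambda-1\qquad\text{for all }x\text{ and }T .
\]
Choose $R$ so that $\sigma_T$ differs by at most one between elements of $\Omega_K$ that agree on $[-R,R]$. Let $q>2R$ be a multiple of the period of $V$, and let $\zeta'$ be the $q$-periodic extension of $(\zeta_1,\dots,\zeta_q)$. On every window of $2R+1$ sites, $\zeta'$ has the same law as $\zeta$. Hence $\mathbf E\,\sigma_T(\tau^x(V+a\zeta'))\le\Lambda$ for all $x$. Averaging over a period, we find a realization $W^0=V+a\zeta'$ with $\langle\sigma_T\rangle_{W^0}\le\Lambda$.

Every $E\in S$ is within distance $a$ of $\spec H_{W^0}$, which is a finite union of nondegenerate intervals. Thus
\[
\int_{-2a}^{2a}\big|S\cap(\spec H_{W^0}+b)\big|\,db=\int_S\big|\spec H_{W^0}\cap[E-2a,E+2a]\big|\,dE>0 .
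\]
Take $W=W^0+b$ for a $b$ at which the integrand on the left is positive.
\end{proof}

\subsection{Gluing two periodic media}
Let $V$ and $W$ have a common period $q$. For $n,m\ge1$, let $G_{n,m}$ be the potential of period $(n+m)q$ that equals $V$ on $\{1,\dots,nq\}$ and $W$ on $\{nq+1,\dots,(n+m)q\}$.

\begin{lemma}[{\bf Transparency independent of the lengths}]\label{glue}
Suppose that $V$ and $W$ are $(S,N)$-transparent with $|S|>0$, and fix $k\ge1$. For all sufficiently large integers $L$ there are integers
\begin{equation}\label{box}
n\in[2^{k+1}L,2^{k+2}L),\qquad m\in[L,2L),
\end{equation}
and a set $S^*\subset S$ with $|S^*|\ge|S|/(32\pi N^2)$, such that $G_{n,m}$ is $(S^*,4N^6)$-transparent.
\end{lemma}

\begin{proof}
Write $\Phi_V$ and $\Phi_W$ for the transfer matrices from $0$ to $q$. Their traces are nonconstant polynomials in $E$ and lie in $[-2,2]$ on $S$. So, outside a countable subset of $S$, they are conjugate to rotations by angles $\alpha$ and $\beta$ that are irrational multiples of $\pi$. We have $\Phi_W^m=\cos(m\beta)I+\sin(m\beta)J$ for a matrix $J$. It is a limit of powers of $\Phi_W$, so $\|J\|\le N$.

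Let $\eta=1/(8N^2)$, and call $E$ good for $(n,m)$ if
\[
|2\cos(n\alpha)|\le1\qquad\text{and}\qquad\operatorname{dist}(m\beta,2\pi\Z)\le\eta .
\]
For almost every $E\in S$, equidistribution shows that the proportion of pairs in \eqref{box} for which $E$ is good tends to $\frac13\cdot\frac\eta\pi$ as $L\to\infty$. We integrate over $S$ and use dominated convergence. For all large $L$, some pair in \eqref{box} then has a set $S^*$ of good energies with $|S^*|\ge|S|\eta/(4\pi)$.

For $E\in S^*$ we have $\|\Phi_W^m-I\|\le2N\eta=1/(4N)$, $\|\Phi_V^n\|\le N$ and $|\tr\Phi_V^n|\le1$. The one-period matrix $\Psi=\Phi_W^m\Phi_V^n$ of $G_{n,m}$ thus satisfies $|\tr\Psi|\le\frac32$ and $\|\Psi\|\le N^2$. Write $\tr\Psi=2\cos\gamma$, so that $|\sin\gamma|\ge\frac12$. By the Cayley--Hamilton theorem,
\[
\Psi^l=\frac{\sin(l\gamma)\,\Psi-\sin((l-1)\gamma)\,I}{\sin\gamma},
\]
whence $\|\Psi^l\|\le4N^2$ for all $l\in\Z$. Any transfer matrix of $G_{n,m}$ is a power of $\Psi$ multiplied by two matrices over parts of a period. Each of these two has norm at most $N^2$.
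\end{proof}

The fraction $\kappa=m/(n+m)$ of $W$ in $G_{n,m}$ satisfies, for the pairs in \eqref{box},
\begin{equation}\label{frac}
2^{-k-3}\le\kappa\le2^{-k}.
\end{equation}
There are only two junctions per period. So \eqref{uc} gives, as $L\to\infty$,
\begin{equation}\label{add}
\bar r(g,G_{n,m})=(1-\kappa)\,\bar r(g,V)+\kappa\,\bar r(g,W)+o(1),
\end{equation}
uniformly over the pairs in \eqref{box} and over $g$ in compact subsets of $(0,1]$.

\subsection{Proof of Theorem \ref{thm:lp}}

\paragraph{Step 1. The noise scales.}
Put $K=\|V_0\|_\infty+1$, $\eps_k=2^{-k}\delta$ and $\Lambda_k=\Lambda(K,\eps_k)$. Before constructing any potential, choose $1\ge g_1>g_2>\cdots\to0$ such that
\begin{equation}\label{gk}
h(g)\ge2^{k+6}C_1\Lambda_k\qquad\text{for all }g\le g_k .
\end{equation}

\paragraph{Step 2. The induction.}
We construct potentials $V_k$ of period $P_k$ that are $(S_k,N_k)$-transparent, with $|S_k|>0$. For $k=0$, such $S_0$ and $N_0$ exist by Floquet theory. Set $\ell_0=0$.

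Given $V_{k-1}$, apply Lemma~\ref{insulator} with $\eps=\eps_k$, $S=S_{k-1}$ and $T=g_{k+1}^{-2}$, and call the result $W_k$. Since $\sigma_T$ is nondecreasing in $T$, \eqref{upper} gives
\begin{equation}\label{DW}
D(g,W_k)\le C_1\Lambda_k\,g^2\qquad\text{for }g\in[g_{k+1},1].
\end{equation}
Choose $S\subset S_{k-1}$ of positive measure and $N$ such that both $V_{k-1}$ and $W_k$ are $(S,N)$-transparent. Choose a common period $q$ that is a multiple of $P_{k-1}$. Put
\[
s_k=\frac{|S|}{32\pi N^2},\qquad N_k=4N^6 .
\]
Let $V_k=G_{n,m}$ and $S_k=S^*$ be given by Lemma~\ref{glue} for the pair $V_{k-1},W_k$. Let $P_k=(n+m)q$ and $\ell_k=2^{-k}P_k$.

The numbers $s_k$ and $N_k$ do not depend on $L$. We can therefore take $L$ so large that
\begin{equation}\label{Lbig}
\ell_k\ge\max(\ell_{k-1}+1,8N_k),\qquad\omega(T)\ge\frac{2N_k^5}{c_2s_k}\quad\text{for all }T\ge\ell_k .
\end{equation}
By \eqref{series}, all mean resistivities are bounded away from zero on $[g_{k+1},1]$. So for large $L$ the error in \eqref{add} is at most $2^{-k}$ times the main term. With \eqref{frac}, this gives
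\begin{equation}\label{rk}
\bar r(g,V_k)\ge(1-2^{-k})^2\,\bar r(g,V_{k-1}),\qquad
\bar r(g,V_k)\ge2^{-k-4}\,\bar r(g,W_k)
\end{equation}
for all $g\in[g_{k+1},1]$.

Finally, $\|V_k-V_{k-1}\|_\infty\le\eps_k$. Hence all the potentials used lie in $\Omega_K$, and $V_k$ converges uniformly to a limit-periodic $V$ with $\|V-V_0\|_\infty\le\delta$.

\paragraph{Step 3. The diffusion constant.}
Every $u$ in the hull of $V$ is a uniform limit of shifts of the $V_i$. By uniform continuity of $r$, we get $\bar r(g,u)=\lim_i\bar r(g,V_i)$. So $D(g,u)$ exists and does not depend on $u$.

Let $g\in[g_{k+1},g_k]$. We use the second inequality of \eqref{rk} at stage $k$, and the first at all later stages. Since $\prod_{i\ge2}(1-2^{-i})^2\ge\frac14$, we obtain $\bar r(g,u)\ge2^{-k-6}\,\bar r(g,W_k)$. By \eqref{series}, \eqref{DW} and \eqref{gk},
\[
c_1g^2\le D(g,u)\le2^{k+6}C_1\Lambda_k\,g^2\le g^2h(g).
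\]
This proves \eqref{ins} for all $g\le g_1$.

\paragraph{Step 4. The frozen dynamics.}
Let $\theta=(\theta_k)$ have the Haar distribution on the inverse limit of the groups $\Z/P_k\Z$. Then $u_\theta=\lim_k\tau^{\theta_k}V_k$ is distributed according to the invariant measure on the hull.

Let $\mathcal B_k$ be the event that $\theta_k$ lies within distance $\ell_k$ of the part of the period where $W_k$ was inserted. By \eqref{frac}, its probability is at most
\[
2^{-k}+\frac{2\ell_k+1}{P_k}\le2^{2-k}.
\]
Outside $\mathcal B_k$, the potentials $\tau^{\theta_k}V_k$ and $\tau^{\theta_{k-1}}V_{k-1}$ agree on $[-\ell_k,\ell_k]$.

Suppose that no $\mathcal B_i$ with $i>k$ occurs. Then $u_\theta=\tau^{\theta_k}V_k$ on $[-\ell_{k+1},\ell_{k+1}]$, so $u_\theta$ is $(S_k,N_k)$-transparent there. Lemma~\ref{transport} and \eqref{Lbig} give
\[
m_0(T,u_\theta)\ge c_2s_kN_k^{-5}\,T^2\ge\frac{2T^2}{\omega(T)}\qquad\text{for }\ell_k\le T\le\ell_{k+1}.
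\]
By the Borel--Cantelli lemma, for almost every $\theta$ this holds for all large $k$. That proves \eqref{qb}. For each $k\ge3$ it holds with probability at least $\frac12$, which proves the bound on the average. \qed

\section{Examples}\label{S7}

\begin{example}[{\bf A localized potential with $D$ of order $g^{-2}$}]
Take $u=0$ in Theorem~\ref{thm:any}. Then $u'(x)=(1+|x|)^{-1/4}\zeta_x$ is the decaying random potential of~\cite{Si}, and it is almost surely dynamically localized. Its diffusion constant is that of the free particle. By \eqref{between} and~\cite{KaS},
\[
\overline D(g,u')\ge D(g,0)\ge c\,g^{-2}\qquad\text{for small }g .
\]
The conjectured order is $g^2$. So the localization statement of~\cite{STZ} fails even as an upper bound.
\end{example}

\begin{example}[{\bf Transport exponent two with $D$ of order $g^2$}]
Let $u$ be a typical realization of the Anderson potential $\zeta$. By the ergodic theorem and Proposition~\ref{KS}, $\langle\sigma_T\rangle_u$ is bounded in $T$. So \eqref{series} and \eqref{upper} show that $D(g,u)$ is of exact order $g^2$, in agreement with~\cite{Sc}. With $\omega(T)=\log(2+T)$, Theorem~\ref{thm:any} gives a potential with
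\[
\rho(u'')=2\qquad\text{and}\qquad cg^2\le D(g,u'')\le Cg^2 .
\]
The law \eqref{drude} predicts $g^{-2}$.
\end{example}

\begin{example}[{\bf An arbitrarily small almost periodic counterexample}]
Take $V_0=0$, $\omega(T)=\log(2+T)$ and $h(g)=\log(2/g)$ in Theorem~\ref{thm:lp}. We obtain limit-periodic potentials of arbitrarily small norm. Their transport exponent equals $2$, both almost surely and on average over the hull. Yet for every element $u$ of the hull,
\[
\lim_{g\downarrow0}\frac{\log D(g,u)}{\log g}=2 .
\]
\end{example}

\appendix
\section{Proof of Lemma \ref{transport}}\label{A}
Let $z=E+i/(2T)$ and $G(x)=\langle\delta_x,(H_u-z)^{-1}\delta_0\rangle$. By Plancherel's theorem,
\begin{equation}\label{planch}
m_0(T,u)=\frac1{2\pi T}\int_\R\sum_xx^2|G(x)|^2\,dE .
\end{equation}
Fix $E\in S$. The one-step transfer matrices at $z$ and at $E$ differ by $|z-E|$ in norm. Expanding their product gives
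\[
\|\Phi_u(x,y;z)\|\le N\big(1+N|z-E|\big)^{|x-y|}\le2N
\]
for $x,y\in[-T,T]$ with $|x-y|\le T/N$. The inverse matrices have the same norms.

Since $G(1)+G(-1)+(u(0)-z)G(0)=1$, one of the vectors $(G(1),G(0))$ and $(G(0),G(-1))$ has norm at least $c=c(K)>0$. Away from the origin, $G$ solves the homogeneous equation. On the corresponding side of the origin we therefore have
\[
|G(x+1)|^2+|G(x)|^2\ge\frac{c^2}{4N^2}\qquad\text{for }\frac T{2N}\le|x|\le\frac TN .
\]
As $T\ge8N$, this range contains at least $T/(4N)$ integers on that side, and $|x|,|x+1|\ge T/(4N)$ for each of them. Hence $\sum_xx^2|G(x)|^2\ge c'T^3N^{-5}$. Inserting this in \eqref{planch} and integrating over $S$ proves the lemma. \qed

\end{document}
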